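# When Are the Hyperbolic and Quasihyperbolic Distances Quasiisometric?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the plane domains whose hyperbolic and quasihyperbolic metric spaces are quasiisometrically equivalent. Either the finite moduli of the maximal separating annuli are bounded, or the domain has a coarse self-similarity that exponentiates these moduli. The second alternative does occur, but it forces the moduli to grow like a tower of exponentials. We make the criterion explicit for Cantor sets and for lacunary sequences.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain whose complement $E:=\mathbb C\setminus\Omega$ has at least two points. We write $\lambda\,ds$ for its Poincaré metric of curvature $-1$ and $ds/\delta$ for its quasihyperbolic metric, where $\delta(z):=\operatorname{dist}(z,E)$. The associated distances are $h$ and $k$. The following comparisons are known.

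- We always have $h\le 2k$. The identity is bi-Lipschitz precisely when $\hat{\mathbb C}\setminus\Omega$ is uniformly perfect (Beardon and Pommerenke [BP78]).
- The two spaces have the same quasi-geodesics, and one is Gromov hyperbolic exactly when the other is (Herron and Buckley [HB20]).
- They are quasisymmetrically equivalent only in the uniformly perfect case (Herron and Lindquist [HL21]).

Quasiisometric equivalence is more delicate. Herron and Lindquist proved it for a class of domains that includes all finitely connected ones, and they constructed a domain for which it fails. This leaves open the problem of deciding it for an arbitrary domain. The difficulty is that the equivalence need not resemble the identity map. Here we give a necessary and sufficient condition.

A *cluster* is a non-empty compact set $F\subset E$ with $\operatorname{dist}(F,E\setminus F)>0$ whose *modulus*
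$$m(F):=\log\frac{\operatorname{dist}(F,E\setminus F)}{\operatorname{diam}F}$$
is at least $10$. The modulus is infinite when $F$ is an isolated point or all of $E$, and then we call $F$ a *cusp*. Each cluster is surrounded by a round annulus $N(F)\subset\Omega$, its *neck*. The boundary circles of a neck are its *rims*. The part of $\Omega$ outside all necks is the *thick part* $T$. It carries a *reduced distance* $d$, which is computed like $k$ except that crossing a neck costs $1$ and moving along a rim is free. See §2.2 and §3.1.

A *matching* from $\Omega$ to a second domain $\Omega'$ is a pair $(\Phi,\sigma)$. Here $\Phi:(T,d)\to(T',d')$ is a quasiisometric equivalence, and $\sigma:\mathcal D\to\mathcal D'$ is a bijection between sets of clusters, each of which contains all clusters of sufficiently large modulus. For $F\in\mathcal D$ we require:

**(M1)** $\Phi$ maps each rim of $N(F)$ into a rim of $N(\sigma F)$.

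**(M2)** $N(F)$ separates points $x,y\in T$ if and only if $N(\sigma F)$ separates $\Phi x,\Phi y$.

Fix $x_0\in T$, and let $\operatorname{depth}(F)$ be $2$ plus the reduced distance from $x_0$ to the rims of $N(F)$. Let $\log^*t$ be the number of logarithms needed to bring $t$ down to at most $1$.

**Theorem A.** *Let $\Omega$ be any hyperbolic plane domain.*

1. *The spaces $(\Omega,k)$ and $(\Omega,h)$ are quasiisometrically equivalent if and only if there is a matching from $\Omega$ to itself with $\log m(\sigma F)\simeq m(F)$ for all $F\in\mathcal D$.*
2. *There is such an equivalence that fixes every end of $\Omega$ if and only if the finite moduli $m(F)$ are bounded.*
3. *If the spaces are equivalent and the finite moduli are unbounded, then there are a constant $C$ and clusters $F_n$ of finite modulus with*
$$\log^*m(F_n)\ge n\quad\text{and}\quad \operatorname{depth}(F_n)\le C^n\qquad(n\ge1).$$

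In particular, suppose that $\log^*m(F)=o(\log\operatorname{depth}F)$ as $m(F)\to\infty$ through finite values. Then the spaces are equivalent exactly when the finite moduli are bounded. Example 6.1 shows that $o$ cannot be replaced by $O$.

The condition in (1) is a symmetry condition rather than a numerical one. For two classical families it becomes an explicit test.

**Theorem B.**

1. *Let $E$ be the symmetric Cantor set whose $j$-th stage consists of $2^j$ intervals of length $l_j$, where $l_0=1$ and $l_j\le l_{j-1}/3$. Put $m_j:=\log(l_{j-1}/l_j)$. Then $(\Omega,k)$ and $(\Omega,h)$ are quasiisometrically equivalent if and only if $\sup m_j<\infty$.*
2. *Let $E=\{0\}\cup\{a_n:n\in\mathbb Z\}$, where $0<a_{n+1}\le a_n/2$. Put $m_n:=\log(a_n/a_{n+1})$. Then the two spaces are quasiisometrically equivalent if and only if there is an integer $s$ with*
$$\log(2+m_{n+s})\simeq m_n\quad\text{for all }n\in\mathbb Z.$$

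For instance, (2) gives an equivalence when $m_n=2$ for $n\le0$ and $m_{n+1}=e^{m_n}$ for $n\ge0$. The Cantor set built from the same numbers gives none. So the sizes of the annuli do not decide the question; their arrangement matters too.

The idea of the proof is as follows. The two metrics are comparable on $T$. Each neck is coarsely an interval, of length $\ell_k(F):=m(F)$ for $k$ and of length $\ell_h(F):=\log m(F)$ for $h$. This picture of fat annuli rests on [BP78] and was developed in [HB20]. Cusps give half-lines for both metrics, which is the mechanism behind the positive result in [HL21]. We show that no large ball centered in $T$ resembles an interval. Hence a quasiisometry must send long necks to long necks, and cutting these out produces a matching. The argument applies to any two domains.

**Theorem C.** *Let $\Omega,\Omega'$ be hyperbolic plane domains and let $g,g'\in\{h,k\}$. Then $(\Omega,g)$ and $(\Omega',g')$ are quasiisometrically equivalent if and only if there is a matching from $\Omega$ to $\Omega'$ with $\ell_{g'}(\sigma F)\simeq\ell_g(F)$ for all $F\in\mathcal D$.*

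For $g=g'=h$ there is a precursor. Cantón, Granados, Portilla and Rodríguez [CGPR15] showed that quasiisometries of planar hyperbolic surfaces preserve smallness of the injectivity radius, and also the linear isoperimetric inequality. Corollary 6.2 shows that they need not preserve the existence of Green's function.

Section 2 collects the metric estimates, and Section 3 develops the coarse geometry. Theorems C, A and B are proved in Sections 4, 5 and 6.

## 2. Preliminaries

### 2.1. Conventions

We write $a\simeq b$ when $a/C\le b\le Ca$ with $C$ independent of the quantities being varied. Thus $\infty\simeq b$ only for $b=\infty$.

A map $f$ between pseudometric spaces is an *$L$-quasiisometry* if
$$L^{-1}|x-y|-L\le|fx-fy|\le L|x-y|+L .$$
It is an *equivalence* if every point of the target lies within a fixed distance of its image. It then has a rough inverse.

Both $(\Omega,h)$ and $(\Omega,k)$ are proper geodesic spaces. Their ends are the components of $\hat{\mathbb C}\setminus\Omega$. An equivalence between proper geodesic spaces induces a bijection of ends [BH99, I.8.29].

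### 2.2. Clusters, Necks, & Rims

For a cluster $F$, put $r:=\operatorname{diam}F$ and $R:=\operatorname{dist}(F,E\setminus F)$, and fix a point $o\in F$. Then $\{r<|z-o|<R\}\subset\Omega$. Define
$$N(F):=\{e^3r<|z-o|<e^{-3}R\},\qquad N^+(F):=\{e^2r<|z-o|<e^{-2}R\}.$$
The neck of a cusp has one rim, and every other neck has two. A neck *separates* two points if one lies inside it and the other outside. We set $T:=\Omega\setminus\bigcup_FN(F)$.

**2.1. Lemma.** *The annuli $N^+(F)$ are pairwise disjoint, and $\frac12|z-o|\le\delta(z)\le|z-o|$ in $N^+(F)$.*

*Proof.* Let $F\ne F'$ be clusters. If they meet and neither contains the other, then $0<R\le r'$ and $0<R'\le r$. This contradicts $R\ge e^{10}r$ and $R'\ge e^{10}r'$.

If $F\subsetneq F'$, then $R\le r'$. So $N^+(F)$ lies in the disk $\{|z-o'|<2r'\}$, which misses $N^+(F')$.

If $F\cap F'=\emptyset$, then $R,R'\le|o-o'|$, and the two annuli lie in disjoint disks.

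Finally, a point $z\in N^+(F)$ is at distance at least $|z-o|-r$ from $F$ and at least $R-|z-o|$ from $E\setminus F$. ∎

It follows that distinct rims are at quasihyperbolic distance at least $1$. In particular, a compact subset of $\Omega$ meets only finitely many rims.

### 2.3. Conformal Metrics

The hyperbolic density of $\mathbb C\setminus\{0,1\}$ satisfies
$$\lambda_{01}(w)\ge\frac1{|w|\,(5+|\log|w||)}; \tag{2.2}$$
see [Hem79], where $5$ is replaced by the sharp constant $4.37\ldots$. Hence, for distinct $\zeta,\xi\in E$,
$$\lambda(z)\ge\frac{1}{|z-\zeta|\,\bigl(5+\bigl|\log\frac{|z-\zeta|}{|\xi-\zeta|}\bigr|\bigr)}. \tag{2.3}$$
The next lemma is the Beardon–Pommerenke estimate in the form that we need.

**2.4. Lemma.** (a) *Let $z\in T$, and let $\zeta\in E$ be a nearest point to $z$. There is $\xi\in E$ with $e^{-6}\le|\xi-\zeta|/\delta(z)\le e^6$. Consequently $1/11\le\lambda\delta\le2$ on $T$.*

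(b) *On $N(F)$ and its rims, put $u(z):=\min\{\log(|z-o|/r),\ \log(R/|z-o|)\}\ge3$. Then*
$$\frac13\le\lambda(z)\,|z-o|\,u(z)\le\frac\pi2 .$$

*Proof.* (a) Scale so that $\delta(z)=1$, and suppose there is no such $\xi$. Then $F:=E\cap\{|w-\zeta|\le e^{-6}\}$ has $r\le2e^{-6}$ and $R\ge e^6-e^{-6}$, so it is a cluster. Since $1\le|z-o|\le1+e^{-6}$, we get $z\in N(F)$, a contradiction. The bounds for $\lambda\delta$ follow from (2.3) and the Schwarz lemma.

(b) For the upper bound, compare $\Omega$ with the annulus centered at $o$ that has modulus $2u(z)$ and has $z$ on its middle circle. For the lower bound, note that $E$ has a point $\xi$ with $r/2\le|\xi-o|\le r$ if $r>0$, and one with $R\le|\xi-o|\le2R$ if $R<\infty$. Apply (2.3) with $\zeta=o$ and use $5+\log2+u\le3u$. ∎

## 3. Coarse Geometry of Necks

### 3.1. The Model $X(\ell)$

Let $\ell$ assign to each cluster a length in $[1,\infty]$, infinite exactly for cusps. By a *closed neck* we mean a neck together with its rims. On each closed neck choose a strictly monotone $C^1$ function $t_F$ of $|z-o|$ with range $[0,\ell(F)]$, or $[0,\infty)$ for a cusp.

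Measure paths by $|dt_F|$ on the closed necks and by $ds/\delta$ elsewhere. This defines a pseudodistance $d_\ell$ on $\Omega$. Let $X(\ell)$ be the associated metric space. We use the same symbols for points and sets of $\Omega$ and for their images in $X(\ell)$.

Extended by a constant on either side of its neck, $t_F$ is $1$-Lipschitz. So the closed neck becomes an isometrically embedded interval $I(F)$ of length $\ell(F)$, which we call an *edge*. Its endpoints are the rims. Its interior is open in $X(\ell)$, and each interior point disconnects $X(\ell)$.

A path between two different rims crosses either a neck or a component of some $N^+(F)\setminus\overline{N(F)}$. It therefore has length at least $1$.

The *reduced distance* $d$ is the restriction of $d_\ell$ to $T$ when $\ell=1$ on all clusters of finite modulus. For $x,y\in T$, let $S(x,y)$ be the set of clusters whose necks separate $x$ and $y$.

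The part of a path between two visits to one rim can be replaced, at no cost, by an arc of that rim. So it suffices to consider paths that cross each separating neck once and enter no other neck. Therefore
$$d_\ell(x,y)=d(x,y)+\sum_{F\in S(x,y)}(\ell(F)-1),\qquad \#S(x,y)\le d(x,y). \tag{3.1}$$

**3.2. Lemma.** *For $g\in\{h,k\}$ and suitable $t_F$, the quotient map $(\Omega,g)\to X(\ell_g)$ is a quasiisometric equivalence with an absolute constant.*

*Proof.* Write $\varrho=|z-o|$. Take $|dt_F|$ to be a constant multiple of $d\varrho/\varrho$ if $g=k$, and of $d\varrho/(\varrho u)$ if $g=h$. Across a neck with $m(F)=m<\infty$ these forms have integrals $m-6$ and $2\log(m/6)$. So the multiples lie in $[1/3,3]$. For cusps take the multiple to be $1$.

By Lemmas 2.1 and 2.4, model length is at most a constant times $g$-length. The two lengths are comparable off the closed necks and on radial segments of necks. Also, the circles $|z-o|=\varrho$ in a closed neck have bounded $g$-length.

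Consider a path of model length $\Lambda$. After the shortening described above, it meets at most $\Lambda+1$ rims, each in a single arc. Replace each of its portions in a closed neck by a radial segment followed by a circular arc. The new path has the same endpoints and has $g$-length at most $C\Lambda+C$. ∎

### 3.2. Thick Points Are Not on Lines

**3.3. Lemma.** *For each $L$ there is $\rho=\rho(L)$ such that, for $g\in\{h,k\}$ and $z\in T$, no $L$-quasiisometry maps the ball $B_g(z,\rho)$ into $\mathbb R$. The same holds for balls in $X(\ell_g)$ centered in $T$.*

*Proof.* By Lemma 3.2 it suffices to prove the first assertion. Apply a similarity so that $z=0$, $\delta(0)=1$ and $1\in E$. Take $\xi$ from Lemma 2.4(a). The triples $(1,\xi,\infty)$ that arise lie in a compact family of triples of distinct points outside the unit disk.

Hence there are an absolute constant $c>0$ and arcs $\gamma_1,\gamma_2,\gamma_3$ in $\hat{\mathbb C}$, from $0$ to $1,\xi,\infty$, with these properties:

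- each has spherical length at most $1/c$;
- for $i\ne j$, the part of $\gamma_i$ outside $\{|w|<1/2\}$ has chordal distance at least $c$ from $\gamma_j$.

Indeed, for one triple we can take any three smooth arcs that meet only at $0$, and small perturbations of these serve for nearby triples.

Let $\varepsilon>0$ be small. Let $a_i$ be the first point of $\gamma_i$ at chordal distance $\varepsilon$ from $E\cup\{\infty\}$, and let $\alpha_i$ be the subarc from $0$ to $a_i$. Then $|a_i|>1/2$. The quasihyperbolic length of $\alpha_i$ is bounded in terms of $\varepsilon$ alone, and hence so is its hyperbolic length.

We claim that
$$h(a_i,b)\ge\omega(\varepsilon)\quad\text{for } b\in\alpha_j,\ j\ne i, \tag{3.4}$$
where $\omega$ is an absolute function and $\omega(\varepsilon)\to\infty$ as $\varepsilon\to0$.

Pick $p\in E\cup\{\infty\}$ at chordal distance $\varepsilon$ from $a_i$. Two of the points $1,\xi,\infty$ are at distance at least $c/2$ from $p$. The Möbius map $M$ that sends $p$ and these two points to $0,1,\infty$ is chordally bi-Lipschitz with an absolute constant. So $|Ma_i|\le C\varepsilon$ and $|Mb|\ge1/C$. By (2.2),
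$$h(a_i,b)\ge\int_{C\varepsilon}^{1/C}\frac{dt}{t\,(5+|\log t|)},$$
which proves (3.4).

Choose $\varepsilon$ with $\omega(\varepsilon)>6L^2$, and then $\rho$ so that all three $\alpha_i$ lie in $B_g(0,\rho)$. Suppose that $\varphi$ is an $L$-quasiisometry of this ball into $\mathbb R$. For some $i\ne j$, the number $\varphi(a_i)$ lies between $\varphi(0)$ and $\varphi(a_j)$.

Traverse $\alpha_j$ in steps of length at most $1$. Each step changes $\varphi$ by at most $2L$, so some $b\in\alpha_j$ has $|\varphi(b)-\varphi(a_i)|\le2L$. Then $h(a_i,b)\le2g(a_i,b)\le6L^2$, contrary to (3.4). ∎

## 4. Proof of Theorem C

By Lemma 3.2 we may work with $X:=X(\ell)$ and $X':=X(\ell')$, where $\ell=\ell_g$ on $\Omega$ and $\ell'=\ell_{g'}$ on $\Omega'$. We call an edge *matched* if its cluster belongs to $\mathcal D$ or $\mathcal D'$.

### 4.1. From a Matching to an Equivalence

Let $(\Phi,\sigma)$ be a matching with $\ell'(\sigma F)\simeq\ell(F)$. The unmatched edges have bounded lengths, so (3.1) gives
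$$d_\ell(x,y)\simeq d(x,y)+\sum_{F\in S(x,y)\cap\mathcal D}\ell(F)\qquad(x,y\in T).$$
The same holds in $X'$. By (M2), $\Phi$ is therefore a quasiisometry from $(T,d_\ell)$ into $X'$.

Extend $\Phi$ to a map $f$ that takes each matched edge $I(F)$ affinely onto $I(\sigma F)$, isometrically in the case of a cusp. This is possible by (M1), because (M2) sends the two rims of a neck to different rims. Send each unmatched edge to the image of one of its endpoints.

Let $x,y$ lie in $T$ or in matched edges, but not in a common edge. Let $x^*,y^*$ be the endpoints of their edges that face each other, with $x^*=x$ if $x\in T$, and likewise for $y$. Then
$$d_\ell(x,y)=d_\ell(x,x^*)+d_\ell(x^*,y^*)+d_\ell(y^*,y).$$
By (M2), the facing endpoints for $fx,fy$ are $\Phi x^*,\Phi y^*$. Comparing term by term shows that $f$ is a quasiisometry.

The image of $f$ contains all matched edges of $X'$. Given $y'\in T'$, choose $x\in T$ with $d'(y',\Phi x)\le C$. If no matched neck separates these points, then (3.1) bounds their distance in $X'$. Otherwise (3.1) bounds the distance from $y'$ to the first matched edge that separates them. So $f$ is an equivalence.

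### 4.2. From an Equivalence to a Matching

Let $f:X\to X'$ and $\bar f:X'\to X$ be $L$-quasiisometries whose two compositions move points by at most $L$. The constants $C_1,\dots,C_4$ below depend only on $L$. Each statement about $f$ has a counterpart for $\bar f$.

**4.2.1. Long edges go to long edges.** Take $\rho$ from Lemma 3.3 and fix $C_1>L(\rho+2L)+2L$. Let $x$ lie in an edge $I$, at distance at least $C_1$ from its endpoints. We claim that
$$\operatorname{dist}(fx,T')>2L .$$
Otherwise there is $x'\in T'$ within $2L$ of $fx$. Then $\bar f$ maps $B(x',\rho)$ into $B(x,C_1)\subset I$, which contradicts Lemma 3.3.

Points at distance at most $1$ have images at distance at most $2L$. So all such points $x\in I$ are mapped into a single edge $I'$. Consequently, if $I$ has length at least $2C_1$, then $f(I)$ lies within $C_2:=LC_1+L$ of $I'$.

**4.2.2. The bijection $\sigma$.** Let $\Lambda$ be large. Call edges $I\subset X$ and $I'\subset X'$ *partners* if both have length at least $\Lambda$, $f(I)$ lies within $C_2$ of $I'$, and $\bar f(I')$ lies within $C_2$ of $I$.

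For partners, $f$ followed by the nearest point projection is an equivalence $I\to I'$ whose constants depend only on $L$. It takes each endpoint $e$ of $I$ close to an endpoint of $I'$. Otherwise we could choose points of $I'$ far from $fe$ on both sides. Their preimages would be joined by a segment of $I$ far from $e$, whose image must nevertheless pass close to $fe$. So $fe$ is within some $C_3$ of an endpoint of $I'$.

If $x$ is not interior to $I$ and $fx\in I'$, then $x$ is within $C_2+L$ of $I$, and hence of an endpoint of $I$. Thus, for some $C_4\ge C_3$,
$$x\notin\operatorname{int}I,\ \ fx\in I'\ \Longrightarrow\ fx\text{ is within }C_4\text{ of an endpoint of }I'. \tag{4.1}$$

Now fix $\Lambda$ large compared with $L,C_1,\dots,C_4$; in particular, $\Lambda>10(C_4+L)$. Then partners have comparable lengths, and their endpoints correspond bijectively.

An edge has at most one partner. Indeed, $f(I)$ has diameter at least $\Lambda/L-L$, whereas the $C_2$-neighborhoods of two different edges meet in a set of diameter at most $4C_2$.

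There is also a $\Lambda_1$ such that every edge $I$ of length at least $\Lambda_1$ has a partner. If $I$ is long enough, then the edge $I'$ from 4.2.1 has length at least $\Lambda$. So $\bar f(I')$ lies within $C_2$ of some edge. That edge is $I$, because $\bar f(I')$ has points deep inside $I$.

Partnership therefore defines a bijection $\sigma:\mathcal D\to\mathcal D'$ with $\ell'(\sigma F)\simeq\ell(F)$, and all unmatched edges are shorter than $\Lambda_1$.

**4.2.3. The map $\Phi$.** If $x$ lies on a rim of a matched neck, let $\Phi x$ be a point of the corresponding rim. For other $x\in T$, let $\Phi x$ be a point of $T'$ nearest to $fx$. Then (M1) holds. By (4.1), $\Phi x$ is within $\max\{C_4,\Lambda_1\}$ of $fx$. Moreover, these two points lie on the same side of the midpoint of every bounded matched edge.

Let $I,I'$ be bounded partners. Two points on the same side of $I$ can be joined by a path that avoids its interior. Along this path $f$ moves in steps of at most $2L$, and by (4.1) it avoids the middle of $I'$. So each side of $I$ is mapped to one side of the midpoint of $I'$. The two endpoints of $I$ go to opposite sides. This proves (M2), since necks of cusps separate no points of $T$.

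The same argument proves the following statement, which we use later.

**(4.2)** *For $F\in\mathcal D$, the bijection of ends induced by $f$ takes the ends on each side of $N(F)$ onto the ends on one side of $N(\sigma F)$. If $F$ is a cusp, it takes the end of $I(F)$ to the end of $I(\sigma F)$.*

**4.2.4. Reduced distances.** Let $x,y\in T$ be separated by exactly $n$ matched necks, numbered in order from $x$. Choose $q_j$ and $p_{j+1}$ on the near and far rims of the $j$-th one, and put $p_1:=x$ and $q_{n+1}:=y$. Then
$$d(x,y)=n+\sum_{j=1}^{n+1}d(p_j,q_j),\qquad d_\ell(p_j,q_j)\le\Lambda_1d(p_j,q_j).$$
Also $d'(\Phi q_j,\Phi p_{j+1})=1$ and $d'\le d_{\ell'}$. Since $\Phi$ is at bounded distance from $f$,
$$d'(\Phi x,\Phi y)\le n+\sum_{j=1}^{n+1}\bigl(L\Lambda_1d(p_j,q_j)+C\bigr)\le C'd(x,y)+C .$$
The map $\bar\Phi$ built from $\bar f$ satisfies the same estimate. The compositions $\bar\Phi\Phi$ and $\Phi\bar\Phi$ move points by a bounded amount in the models, and hence also in the reduced distances. So $\Phi$ is an equivalence $(T,d)\to(T',d')$. ∎

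## 5. Proof of Theorem A

Part (1) is Theorem C with $\Omega'=\Omega$, $g=k$ and $g'=h$.

### 5.1. Equivalences That Fix the Ends

If the finite moduli are bounded, let $\Phi$ be the identity and let $\sigma$ be the identity on the set of cusps. The equivalence constructed in §4.1 is the identity on $T$ and maps each edge into the corresponding edge. So it fixes every end.

Conversely, suppose that an equivalence fixes every end. By (4.2), $N(F)$ and $N(\sigma F)$ determine the same partition of the components of $\hat{\mathbb C}\setminus\Omega$. The point $\infty$ lies outside both necks, so $\sigma F=F$. Thus $m(F)\le C\log m(F)$ on $\mathcal D$, and the finite moduli are bounded.

### 5.2. Towers

Take a matching as in (1), with $\log m(\sigma F)\ge m(F)/C$ and $C\ge2$. Put $y(F):=m(F)/2C$. If $y(F)\ge\log2C$, then
$$y(\sigma F)\ge e^{2y(F)}/2C\ge e^{y(F)}. \tag{5.1}$$
Choose $F_0$ of finite modulus so large that $y(F_0)\ge\log 2C$ and every cluster of at least this modulus belongs to $\mathcal D$. Then $F_n:=\sigma^nF_0$ is defined for all $n$ and has finite modulus. By (5.1), $\log^*m(F_n)\ge n$.

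Since $\Phi$ is a quasiisometry for $d$, (M1) gives $\operatorname{depth}(\sigma F)\le C'\operatorname{depth}(F)$. Iterating this proves (3). ∎

## 6. Cantor Sets & Sequences

### 6.1. Proof of Theorem B(1)

A *piece of level $j$* is the intersection of $E$ with an interval of the $j$-th stage.

Every cluster $F$ is a piece. Indeed, $E$ has no isolated points, so there is a smallest piece containing $F$, say of level $j$. Then $F$ meets both halves of that piece, so $r\ge l_j/3$ and $R>l_j$. Hence $F$ is the whole piece.

A piece of level $j\ge1$ has $r=l_j$ and $l_{j-1}/3\le R\le l_{j-1}$. So
$$m_j-\log3\le\log(R/r)\le m_j .$$
If the $m_j$ are bounded, Theorem A(2) gives an equivalence.

Suppose that the $m_j$ are unbounded and that an equivalence exists. The only cusp is $E$, so by (4.2) the end $\infty$ is fixed. The equivalence therefore induces a bijection of $E$ that takes each $F\in\mathcal D$ onto $\sigma F$.

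Choose $j$ such that $m_j=\max_{i\le j}m_i$ is large. The $2^j$ pieces of level $j$ belong to $\mathcal D$, and their images under $\sigma$ partition $E$ into $2^j$ pieces. Give each piece of level $i$ the mass $2^{-i}$. As the total mass is $1$, one of the images has level $i\le j$. Then
$$m_j-\log3\le C\log m_i\le C\log m_j ,$$
which is false for large $m_j$. ∎

### 6.2. Proof of Theorem B(2)

A quasiconformal homeomorphism of domains is a quasiisometric equivalence for $k$ [GO79, Theorem 3]. It is also one for $h$: lift it to the disk and apply [Vuo88, Theorem 11.2]. The quasiconformal map $z\mapsto z|z|^{15}$ multiplies each $m_n$ by $16$, and this does not affect the stated condition. So we may assume that $m_n\ge11$.

A cluster with at least two points has diameter at least half its largest element. It therefore contains all smaller points of $E$. Thus the clusters are the cusps $\{a_n\}$ and the sets
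$$F_n:=E\cap[0,a_{n+1}],\qquad m(F_n)=\log(e^{m_n}-1)\simeq m_n .$$
Center each $N(F_n)$ at $0$. The components of $T$ are the sets $P_n$ bounded by one rim of each of $N(F_{n-1})$, $N(F_n)$ and $N(\{a_n\})$. On $P_n$ we have $\delta\simeq|z|\simeq a_n$, and these sets have uniformly bounded reduced diameters. Hence
$$1+d(x,y)\simeq1+|n-n'|\qquad(x\in P_n,\ y\in P_{n'}).$$

Suppose that the condition holds for some $s$. Map $P_n$ to $P_{n+s}$, sending rims to the corresponding rims, and shift the indices of all clusters by $s$. This is a matching as in Theorem A(1).

Conversely, suppose that such a matching exists. If the $m_n$ are bounded, take $s=0$. Otherwise $\mathcal D$ contains infinitely many $F_n$, and we write $\sigma F_n=F_{\tau(n)}$.

Exactly $|n-n'|$ cusps lie between $N(F_n)$ and $N(F_{n'})$. The map $\sigma$ is a bijection on cusps, and it preserves betweenness by (M1) and (M2). So $|\tau(n)-\tau(n')|=|n-n'|$, and $\tau$ is the restriction of an isometry of $\mathbb Z$. By (5.1), $\tau$ has an infinite orbit, so it is not a reflection. Hence $\tau(n)=n+s$.

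The required estimate now holds when $F_n\in\mathcal D$. If $F_n\notin\mathcal D$, then $F_{n+s}\notin\mathcal D'$. In that case both $m_n$ and $m_{n+s}$ are bounded, and the estimate holds as well. ∎

### 6.3. Two Further Examples

**6.1. Example.** *There is a domain for which $(\Omega,k)$ and $(\Omega,h)$ are quasiisometrically equivalent, the finite moduli are unbounded, and $\log^*m(F)\simeq\log\operatorname{depth}(F)$ as $m(F)\to\infty$.*

*Proof.* Put $m_n:=11$ for $n\le0$ and $m_{n+1}:=e^{m_n}$ for $n\ge0$. Put $w_n:=2^{\max\{n,0\}}$. Let
$$E:=\{0\}\cup\bigcup_{n\in\mathbb Z}[a_n,b_n],\qquad\log\frac{b_n}{a_n}=w_n,\quad\log\frac{a_n}{b_{n+1}}=m_n .$$
As in §6.2, the clusters are the sets $F_n:=E\cap[0,b_{n+1}]$. They satisfy $\log m(F_{n+1})\simeq m(F_n)$. With the necks centered at $0$, the components of $T$ are
$$P_n=\{e^{-3}(a_n-b_{n+1})\le|z|\le e^3b_n\}\setminus[a_n,b_n].$$

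Map $P_n$ radially onto $P_{n+1}$, piecewise linearly in $\log|z|$, matching the rims and the endpoints of the slits. The slopes lie in $[1/2,2]$, so this map is $2$-bi-Lipschitz for the cylindrical metric $|dz|/|z|$. On $P_n$, the ratio $\delta(z)/|z|$ is comparable to the minimum of $1$ and the cylindrical distance to the slit. So the maps are also uniformly bi-Lipschitz for $ds/\delta$. Together with $\sigma F_n:=F_{n+1}$ they form a matching as in Theorem A(1).

Crossing $P_n$ costs at least $w_n$, because $\delta\le|z|$. Along the negative axis it costs at most $w_n+7$. So $\operatorname{depth}(F_n)\simeq2^n$ and $\log^*m(F_n)\simeq n$ for $n\ge1$. ∎

Kanai [Kan86] proved that the existence of Green's function is a quasiisometry invariant for complete manifolds with Ricci curvature bounded below and positive injectivity radius. Theorem C shows that planarity cannot replace the second hypothesis.

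**6.2. Corollary.** *There are two plane domains with quasiisometrically equivalent hyperbolic metrics such that exactly one of them has a Green's function.*

*Proof.* Take the Cantor sets of Theorem B(1) with $m_j=12(3/2)^j$ and $m_j'=12\cdot3^j$. Every piece is a cluster. The component of $T$ between a piece of level $j$ and its two halves is a disk with two round holes, on which $\delta\simeq l_j$. These components have uniformly bounded reduced diameters. So pairing pieces with the same binary address defines a matching. Since $\log m_j\simeq\log m_j'$, Theorem C applies with $g=g'=h$.

Such a Cantor set has positive logarithmic capacity if and only if $\sum2^{-j}\log(1/l_j)<\infty$ [Car67, §IV]. This series converges for the first set and diverges for the second. ∎

## References

[BH99] M. R. Bridson and A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[BP78] A. F. Beardon and Ch. Pommerenke, *The Poincaré metric of plane domains*, J. London Math. Soc. (2) **18** (1978), 475–483.

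[Car67] L. Carleson, *Selected problems on exceptional sets*, Van Nostrand, 1967.

[CGPR15] A. Cantón, A. Granados, A. Portilla and J. M. Rodríguez, *Quasi-isometries and isoperimetric inequalities in planar domains*, J. Math. Soc. Japan **67** (2015), 127–157.

[GO79] F. W. Gehring and B. G. Osgood, *Uniform domains and the quasi-hyperbolic metric*, J. Analyse Math. **36** (1979), 50–74.

[HB20] D. A. Herron and S. M. Buckley, *Quasihyperbolic geodesics are hyperbolic quasi-geodesics*, J. Eur. Math. Soc. **22** (2020); arXiv:1704.07193.

[Hem79] J. A. Hempel, *The Poincaré metric on the twice punctured plane and the theorems of Landau and Schottky*, J. London Math. Soc. (2) **20** (1979), 435–445.

[HL21] D. A. Herron and J. Lindquist, *Hyperbolic distance versus quasihyperbolic distance in plane domains*, Trans. Amer. Math. Soc. Ser. B **8** (2021); arXiv:2011.11016.

[Kan86] M. Kanai, *Rough isometries and the parabolicity of Riemannian manifolds*, J. Math. Soc. Japan **38** (1986), 227–238.

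[Vuo88] M. Vuorinen, *Conformal geometry and quasiregular mappings*, Lecture Notes in Math. 1319, Springer, 1988.
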